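\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{criterion}{Criterion}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\GG}{\mathcal G}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\bV}{\boldsymbol V}
\allowdisplaybreaks

\title{On the Irreducibility of a `Mysterious'\\ Quadratic Hamiltonian System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the `mysterious' quadratic Hamiltonian of Sokolov and Wolf, known
to fail the Painlev\'e test, cannot be integrated in closed form. Every
additional first integral, even a local one, is differentially transcendental,
and the general solution is irreducible in the sense of Painlev\'e, Nishioka and
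Umemura. The same is true of every Hamiltonian of their `vectorial' family
outside the four known integrable cases.
\end{abstract}

\section{Introduction}

Sokolov and Wolf \cite{SW} singled out five cases of a quadratic Hamiltonian by
the Kovalevskaya--Lyapunov test. Four of them have an additional polynomial
integral. In the fifth case~(e), which they called mysterious, all Kovalevskaya
exponents are integers, but there is no such integral up to degree~8. Sakovich
\cite{Sak} showed that this case fails the Painlev\'e test because of movable
logarithms. Recently, Christov \cite{Chr} applied the Morales--Ramis theory to it
and concluded that it has no additional meromorphic integral.\footnote{We do not
rely on \cite{Chr}. As far as we can check, the particular solution in its
Proposition~1 satisfies the equations of motion only after
$M_2=\operatorname{sn}(a_1t,k)$ is replaced by $k\operatorname{sn}(a_1t,k)$. The
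exponential factor in the variational equation is then an elliptic function, and
the identity component of the Galois group is Abelian.}

Neither statement means that the system cannot be solved. A logarithm in the
solutions might only reflect a logarithm in a first integral, and a system
without meromorphic integrals may still be integrable by quadratures or reducible
to linear equations. In the present paper, we exclude these possibilities. We do
so for the case~(e) and for the whole family to which it belongs, with complex
coefficients allowed. In this family, a Hamiltonian either has a polynomial
additional integral or has no additional integral in closed form at all.

We use the Galois groups of higher variational equations \cite{MRS} and ideas
from Malgrange's nonlinear Galois theory \cite{Mal}. It is due to Casale that
these groups bound the Galois groupoid from below \cite{C3} and that a maximal
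groupoid implies irreducibility \cite{C1,C2}; see also \cite{Jao} for a related
use of prolonged vector fields. The closest tool is the criterion of Casale and
Weil \cite{CW}. It requires a first variational equation whose group is not
virtually solvable, whereas ours is diagonal. We therefore prove another
criterion, using only standard differential algebra \cite{Kol}.

\section{The studied Hamiltonians and the result}

Consider the Poisson brackets
\[
\{M_i,M_j\}=\varepsilon_{ijk}M_k,\qquad
\{M_i,\gamma_j\}=\varepsilon_{ijk}\gamma_k,\qquad
\{\gamma_i,\gamma_j\}=\kappa\,\varepsilon_{ijk}M_k,
\]
with the Casimir functions $J_1=(\bM,\bG)$ and $J_2=\kappa|\bM|^2+|\bG|^2$, and
the equations of motion $\dot f=\{H,f\}$ for
\begin{equation}\label{H}
H=A|\bM|^2+BM_3^2+CM_1M_3+M_1\gamma_2-M_2\gamma_1 .
\end{equation}
The vectorial Hamiltonians of \cite{SW,Sak} correspond to $A=c_1a_3$, $B=c_2a_3$,
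$C=c_2a_1$ and $\kappa=-a_1^2-a_3^2$. We let $A$, $B$, $C$, $\kappa$ be arbitrary
complex numbers, so that $so(4)$, $so(3,1)$ and $e(3)$ are all included. The
case~(e), normalized as in \cite{Sak}, is
\begin{equation}\label{e}
A=B=a,\qquad C=1,\qquad \kappa=-1-a^2 .
\end{equation}
The known integrable cases are
\begin{equation}\label{list}
C=0,\qquad\text{or}\qquad B=-\nu A,\quad C^2=-\nu^2(\kappa+A^2),\quad
\nu\in\{2,1,\tfrac12\}.
\end{equation}
Their additional integrals have degrees 1, 3 \cite{TG}, 4 \cite{S} and 6
\cite{SW}, respectively. The formulas for them, collected in \cite{SW}, are
polynomial in $a_1,a_3$ and so remain valid for complex coefficients. The
case \eqref{e} belongs to \eqref{list} only if $a=0$.

Fix the values of $J_1$, $J_2$ and $H=h$. By the \emph{level} $\X$ we mean the
part of the common level set where $|\bM|^2(M_1^2+M_2^2)\ne0$. We will see that
$M_1,M_2,M_3$ are local coordinates at its generic points.

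Following \cite{Nis,Ume,CW}, we call a solution \emph{reducible} if its
components lie in the last field of a finite tower
$\C=E_0\subset E_1\subset\dots\subset E_n$ of differential fields, in which each
step adjoins one of the following:
\begin{itemize}
\item an algebraic element, or a solution of a first-order algebraic ODE;
\item the entries of a fundamental matrix of a linear system of any order;
\item the values of the rational functions of an Abelian variety, regarded as
periodic functions on $\C^g$, at arguments from the previous field.
\end{itemize}
The coefficients of all equations are taken from the previous field. Quadratures
are a special case of the first item.

\begin{theorem}
Suppose that $H$ does not belong to the list \eqref{list}. Then, for all
$(J_1,J_2,h)$ outside a proper algebraic subset of $\C^3$, the following
statements hold.
\begin{enumerate}
\item[\rm(i)] Let $\Phi(M_1,M_2,M_3)$ be a nonconstant holomorphic first integral
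on a domain of $\X$, however small. Then the functions
$\partial_{M_1}^i\partial_{M_2}^j\Phi$, $i,j\ge0$, are algebraically independent
over $\C(M_1,M_2,M_3)$.
\item[\rm(ii)] No solution that starts outside a certain countable union of
algebraic surfaces in $\X$ is reducible.
\end{enumerate}
In the case \eqref{e} with any complex $a\neq0$, both statements hold on every
level with
\[
(J_2+2ah)^2+4(J_1^2+h^2)\ne0 .
\]
\end{theorem}

By (i), $\Phi$ cannot be algebraic, elementary or Liouvillian, nor lie in a
Picard--Vessiot extension. It cannot even be a finite superposition of algebraic
functions and arbitrary analytic functions of one variable. Indeed, such a
superposition has only $O(m)$ algebraically independent derivatives of order at
most $m$, a count that goes back to Ostrowski \cite{Ost}. The absence of
additional meromorphic integrals on $\C^6$ is a special case, since Ziglin's lemma
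on lowest homogeneous parts \cite{Zig} turns such an integral of a homogeneous
system into a rational one.

For real $a$, the theorem covers all real levels of the case~(e) except the cone
$J_1=J_2=h=0$. This exception is necessary. The cone is invariant under scaling,
so it carries local integrals that are homogeneous of degree zero, and Euler's
identity for them contradicts (i).

\section{Reducing the equations of motion}

From now on $C\ne0$. We use variables of Andoyer type: $u=|\bM|^2$, $L=M_3$,
$M_1=\rho\cos l$, $M_2=\rho\sin l$, so that $\rho^2=u-L^2$. With
$\bV=\bM\times\bG$, we have
\begin{equation}\label{M}
\dot M_1=V_2+(2BL+CM_1)M_2,\quad
\dot M_2=-V_1-(2BL+CM_1)M_1+CL^2,\quad
\dot L=-CLM_2 .
\end{equation}
Hence $\dot u=2y$, where $y=M_1V_2-M_2V_1=J_1L-u\gamma_3$. On the level,
\[
|\bV|^2=R:=u(J_2-\kappa u)-J_1^2,\qquad V_3=N:=h-Au-BL^2-CLM_1,
\]
and $(\bM,\bV)=0$ gives
\begin{equation}\label{cover}
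y^2=\rho^2R-uN^2 .
\end{equation}
Conversely, if $u\rho^2\ne0$, then $\bG$ is recovered from $\bM$ and $y$ by linear
equations. Thus $\X$ is the double cover \eqref{cover}. At $L=0$ its right-hand
side equals $uq(u)$, where
\[
q(u)=\omega^2u^2+pu-r,\qquad
\omega^2=-\kappa-A^2,\qquad p=J_2+2Ah,\qquad r=J_1^2+h^2 .
\]
Put $\Delta=p^2+4\omega^2r$. We only consider levels on which $q$ has a simple
nonzero root. This is so if $r\Delta\ne0$ or $\omega\Delta\ne0$, and it implies
that $\X$ and the curve $s^2=q(G^2)$ are irreducible varieties. We set $G=\sqrt u$
and denote the function field of this curve by $\KK=\C(G,s)$.

If $\omega\ne0$, we make $\omega=1$ by rescaling $\bG$ and $t$, which divides
$A,B,C$ by $\omega$. The sign of $\omega$ is free, so we take $C>0$ whenever $C$
is then real. The list \eqref{list} becomes $C\in\{2,1,\frac12\}$, $B=-CA$.

Regard $F=N/\rho$ as a function of $u,l,L$. Then \eqref{M} gives
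$\dot l=\rho F_L$, $\dot L=-\rho F_l$ and $\dot u=2\rho S$, where
$S=y/\rho=\sqrt{R-uF^2}$. Introduce $\xi,\eta$ by
\[
L=\tfrac14(\xi^2+\eta^2),\qquad L\cos l=\tfrac12\xi\eta,\qquad
L\sin l=\tfrac14(\xi^2-\eta^2),
\]
so that $d\xi\wedge d\eta=dl\wedge dL$. The trajectories satisfy
\begin{gather}
\frac{d\xi}{du}=K_\eta,\qquad \frac{d\eta}{du}=-K_\xi,\qquad
K=\int_{F_0}^{F}\frac{dx}{2\sqrt{R-ux^2}},\label{K}\\
F=\frac{h-Au-BL^2}{\sqrt{u-L^2}}-\frac C2\,\xi\eta,\qquad F_0=\frac{h-Au}{G}.
\nonumber
\end{gather}
Since $R-uF_0^2=s^2$, the function $K$ is an even series in $\KK[[\xi,\eta]]$.
The invariant surface $M_3=0$ has been contracted to the solution $\xi=\eta=0$.

The series $\rho=G+\cdots$ and $S=s+\cdots$, together with $G,\xi,\eta$, generate
a subfield $\FF$ of the field of fractions of $\KK[[\xi,\eta]]$. It is a finite
extension of $\C(\X)$. The derivation $\dot u^{-1}d/dt$ extends to it as
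$D=\partial_u+K_\eta\partial_\xi-K_\xi\partial_\eta$.

Put $d\tau=du/(2s)$ and $\beta=A+2B$. Then
\[
K\,du=\left[-\frac C2\,\xi\eta+\frac{h-\beta u}{2G^3}\,L^2
+\frac{C^2G(h-Au)}{8q}\,\xi^2\eta^2+\cdots\right]d\tau ,
\]
where the omitted terms have degree at least 6. The substitution
\begin{equation}\label{lin}
\xi=e^{-C\tau/2}\xi_1,\qquad \eta=e^{C\tau/2}\eta_1
\end{equation}
removes the quadratic term and turns the quartic terms into
\begin{gather}
\tfrac1{32}\left(\theta_-\xi_1^4+2\theta_0\xi_1^2\eta_1^2+\theta_+\eta_1^4\right),
\label{quartic}\\
\theta_\pm=e^{\pm2C\tau}\,\frac{h-\beta u}{G^3}\,d\tau,\qquad
\theta_0=\left(\frac{h-\beta u}{G^3}+\frac{2C^2G(h-Au)}{q}\right)d\tau .\nonumber
\end{gather}

\section{Turning branching into transcendence}

Let $\Psi$ be the general solution of \eqref{K}, expanded in powers of the initial
values and normalized to have the linear part \eqref{lin}. It is an odd formal
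area-preserving map. Its coefficients of degree at most $n$ generate the
Picard--Vessiot extension $\LL_n$ of $\KK$ for the $n$th variational equation
\cite{MRS}. In particular, $\LL_1=\KK(e^{C\tau/2})$. Every differential
automorphism of $\LL_n$ over $\KK$ extends to $\LL=\bigcup\LL_n$.

If $\sigma$ is a differential automorphism of $\LL$ over $\LL_1$, then
$\sigma\Psi$ also solves \eqref{K}. Hence $\sigma\Psi=\Psi\circ g_\sigma$, where
$g_\sigma$ has constant coefficients, preserves area and is tangent to the
identity. It is the time-one map of a formal Hamiltonian
$f_\sigma\in\C[[\xi,\eta]]$ with no terms of degree less than 4. Let $\mathfrak g$
be the Lie algebra generated by all the $f_\sigma$.

Order the monomials $\xi^i\eta^j$ by total degree and then by $j$. Call $(i,j)$
the \emph{leading exponent} of a series if $\xi^i\eta^j$ is its least monomial.
Let $\Lambda$ be the set of leading exponents of nonzero elements of $\mathfrak g$.

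\begin{criterion}
Suppose that $\Lambda$ contains a point $(i,j)$ with $i\ne j$, and also $(j,i)$ or
$(2,2)$. Then the statements {\rm(i)} and {\rm(ii)} hold on $\X$.
\end{criterion}

We prove this in five steps.

\medskip\noindent\textit{Step 1. No nonzero linear differential operator with
formal power series coefficients annihilates $\mathfrak g$.}
The coefficients of these series may lie in any integral domain containing $\C$.

If $v,v'\in\Lambda$ are linearly independent, the Poisson bracket gives
$v+v'-(1,1)\in\Lambda$. So $\Lambda$ contains a point $(n,n)$ with $n\ge2$. Let
$\ell_k$ be the line on which the difference of the coordinates equals $k(i-j)$,
$k\ge1$. Brackets with $(n,n)$ show that $\ell_k$ contains infinitely many points
of $\Lambda$ as soon as it contains one. A point of $\ell_k$ is proportional to at
most one point of $\ell_1$, so a further bracket produces a point of $\ell_{k+1}$.
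Thus $\Lambda$ has infinitely many points on each $\ell_k$, and it is Zariski
dense in $\C^2$.

After multiplication by a power of $\xi\eta$, a nonzero operator takes the form
$\sum\xi^b\eta^cP_{bc}(\xi\partial_\xi,\eta\partial_\eta)$ with polynomials
$P_{bc}$. Take the least monomial $\xi^b\eta^c$ with $P_{bc}\ne0$. If the operator
annihilated $\mathfrak g$, then $P_{bc}$ would vanish on $\Lambda$, which is
impossible.

\medskip\noindent\textit{Step 2. There are no differential invariants.}
Fix $m\ge1$, and let $\GG$ be the connected linear algebraic group of $m$-jets of
area-preserving maps of $(\C^2,0)$. An area-preserving map $\phi$ acts on pairs
$(\zeta,g)\in\C^2\times\GG$: it sends $\zeta$ to $\phi(\zeta)$ and multiplies $g$
on the left by the $m$-jet of $\phi(\zeta+\cdot)-\phi(\zeta)$. The flow of a
Hamiltonian $f$ acts through the vector field
\[
\hat f=\sum_{1\le|\alpha|\le m+1}(\partial^\alpha f)\,W_\alpha .
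\]
Here the $W_\alpha$ with $|\alpha|=1$ are $-\partial_\eta$ and $\partial_\xi$, and
the others form a basis of right-invariant vector fields on $\GG$. Put
$\hat D=\partial_u+\hat K$. We claim that every $I\in\FF(\GG)$ with $\hat DI=0$
belongs to $\C$. In the language of \cite{Mal,C1}, the foliation by trajectories
has the largest Galois groupoid compatible with its transverse area.

The action of $\Psi$ defines an automorphism $\Psi^*$ of $\LL[\GG][[\xi,\eta]]$
and of its field of fractions, and $\partial_u\Psi^*=\Psi^*\hat D$. So $Z=\Psi^*I$
satisfies $\partial_uZ=0$. Its expansion in $\LL(\GG)((\xi))((\eta))$ therefore
has coefficients in $\C(\GG)$, whence $\sigma Z=Z$. On the other hand,
$\sigma Z=(\sigma\Psi)^*I=g_\sigma^*Z$.

Write $Z=P/Q$ with $P,Q\in\LL[\GG][[\xi,\eta]]$, and let $g^\epsilon$ be the flow
of $f_\sigma$. Each coefficient of $Q\,(g^\epsilon)^*P-P\,(g^\epsilon)^*Q$ is a
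polynomial in $\epsilon$ that vanishes at all integers. Differentiating at
$\epsilon=0$, we get $\hat f_\sigma Z=0$. Consequently,
\[
\sum_\alpha(W_\alpha Z)\,\partial^\alpha f=0\qquad\text{for all } f\in\mathfrak g .
\]
We clear denominators and apply Step~1. It gives $W_\alpha Z=0$ for all $\alpha$,
so $Z\in\C$ and $I\in\C$.

\medskip\noindent\textit{Step 3. The ring $\FF[\GG]$ has no proper nonzero
$\hat D$-stable ideal.}
Let $\mathcal I\ne0$ be a stable ideal. Choose a finite-dimensional subspace
$U\subset\C[\GG]$, stable under left translations, such that
$\mathcal I\cap(\FF\otimes U)\neq0$. A basis $P_1,\dots,P_n$ of this intersection
satisfies $\hat DP_i=\sum a_{ij}P_j$ with $a_{ij}\in\FF$. By linear independence,
there are $g_1=1,g_2,\dots,g_n\in\GG(\C)$ such that $w(g)=\det P_i(gg_j)$ is not
identically zero. Expansion along the first column shows that $w\in\mathcal I$.

Right translations commute with $\hat D$. Hence $w$ and all its right translates
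satisfy $\hat Dw=(\sum a_{ii})w$. By Step~2, these translates are constant
multiples of $w$. So $w$ is a nonzero element of $\FF$ times a character of $\GG$,
that is, a unit.

We will use the following consequence.
\begin{quote}
$(*)$ Let $\GG$ act transitively on a variety $\mathcal Y$. Let $j$ be a point of
$\mathcal Y$ over a differential extension of $(\FF,D)$ that satisfies the induced
equation $Dj=\sum_{|\alpha|\ge2}(\partial^\alpha K)W_\alpha(j)$. Then $\FF(j)$ has
transcendence degree $\dim\mathcal Y$ over $\FF$.
\end{quote}
Indeed, the Zariski closure of $j$ over $\FF$ is invariant. Its preimage under an
orbit map $\GG\to\mathcal Y$ is nonempty and is defined by a stable ideal, so it
is all of $\GG$. By the Darboux theorem, two examples of $\mathcal Y$ are the
$m$-jets of functions that vanish at the origin with nonzero differential, and the
$m$-jets of smooth curves through the origin. Their dimensions are $m(m+3)/2$
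and $m$.

\medskip\noindent\textit{Step 4. Proof of {\rm(i)}.}
Shrink the domain so that the elements of $\FF$ are meromorphic on it. Since
$D\Phi=0$ and $\Phi$ is nonconstant, $(\Phi_\xi,\Phi_\eta)\ne(0,0)$.
Differentiation of $D\Phi=0$ shows that $(*)$ applies to the jet formed by the
$(\xi,\eta)$-derivatives of $\Phi$ of orders $1,\dots,m$. So at least $m(m+3)/2$
derivatives of $\Phi$ of order at most $m$ are algebraically independent
over $\FF$.

Since $\dot M_3\neq0$, the equation $\dot\Phi=0$ expresses all these derivatives
through the $\partial_{M_1}^i\partial_{M_2}^j\Phi$ with $i+j\le m$. Suppose that
the latter satisfied an algebraic relation. Choose one whose highest derivative
$\delta\Phi$, in a ranking by order, is as low as possible, and whose degree in
$\delta\Phi$ is minimal. Differentiating it expresses every proper derivative of
$\delta\Phi$ through lower ones. Only $O(m)$ derivatives of order at most $m$
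remain, a contradiction for large $m$.

\medskip\noindent\textit{Step 5. Proof of {\rm(ii)}.}
By Step~2, the constants of $\C(\X)$ are the complex numbers. So, for each $n$,
the Wronskian of a basis of the polynomial functions of degree at most $n$ on $\X$
is a nonzero function. A solution $x$ that starts outside the zeros of these
Wronskians is Zariski dense in $\X$, and $\C(x)\cong\C(\X)$.

Let $E$ be a differential field of finite transcendence degree over $\C$, lying in
a common differential extension with $x$. Denote by $d(E)$ the transcendence
degree of $E(x)$ over $E$. We claim that $d(E)\ne1$.

Suppose that $d(E)=1$. Embed $\FF$ in the algebraic closure $\Omega$ of $E(x)$,
and put $D=\dot u^{-1}d/dt$ on $\Omega$. There is a nonzero $E$-linear derivation
$\partial$ of $\Omega$, unique up to a factor. The commutator $[d/dt,\partial]$ is
also $E$-linear, so the $\Omega$-span of $D$ and $\partial$ is closed under
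commutators. Put $\partial'=\partial-(\partial u)D$, so that $\partial'u=0$.

If $\partial'\xi=\partial'\eta=0$, then $\partial u\ne0$, and the derivation
$(\partial u)^{-1}\partial$ coincides with $D$ on $\FF$ and vanishes on $E$. A
differential field is linearly disjoint, over its constants, from the constants of
any extension \cite{Kol}. This gives $d(E)=3$, a contradiction.

Otherwise let, say, $\partial'\xi\ne0$, and put
$\nabla=(\partial'\xi)^{-1}\partial'$. Evaluating $[D,\nabla]$ on $u$ and $\xi$,
we find $[D,\nabla]=-\nabla(D\xi)\,\nabla$. Hence the elements
$\eta^{(n)}=\nabla^n\eta$ satisfy
\[
D\eta^{(n+1)}=\nabla(D\eta^{(n)})-\eta^{(n+1)}\nabla(D\xi).
\]
This is the classical prolongation formula for the jets of a curve $\eta(\xi)$. By
$(*)$, the elements $\eta^{(1)},\eta^{(2)},\dots$ are algebraically independent.
But $\Omega$ has finite transcendence degree. The claim is proved.

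Now take a tower as in Section~2. We have $d(E_0)=3$. A step of transcendence
degree at most one lowers $d$ by at most one, so by the claim it preserves the
inequality $d\ge2$.

For a linear or Abelian step $E\subset E'$, take a copy $E''$ of $E'$ over $E$
that is algebraically independent of $E'(x)$ over $E$. Then $d(E'')=d(E)$. Two
fundamental matrices of a linear system differ by a constant matrix, and two
points of an Abelian variety with the same logarithmic derivative differ by a
constant point. So $E'E''$ is obtained from $E''$ by adjoining finitely many
constants, one at a time. If $d(E)\geq2$, it follows that
$d(E')\ge d(E'E'')\ge2$. Thus $d(E_n)\ge2$, and $x$ does not lie in $E_n$. This
proves the criterion.

\section{Settling the `mysterious' case}

We are going to verify the criterion for
\[
\omega=C=1,\qquad A+B\ne0,\qquad \Delta\neq0 .
\]
This includes the case \eqref{e} with $a\ne0$ on all the levels stated in the
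theorem.

The curve $s^2=q(G^2)$ has two points at infinity. Near the one where $s\sim G^2$,
we normalize $e^\tau=G(1+O(G^{-2}))$. After the substitution \eqref{lin}, the
system has a Hamiltonian $\mathcal K$ with respect to the independent variable
$G$, where $\mathcal K\,dG=K\,du+\frac12\xi\eta\,d\tau$. It is a series in
$\xi_1,\eta_1$ that starts in degree 4. Its coefficients are convergent Laurent
series in $1/G$, whose own coefficients are polynomials in $J_1,J_2,h$. Give
$\eta_1$ the weight 0, give $G$ and $\xi_1$ the weight 1, and give $J_1,J_2,h$ the
weight 2. Then $\mathcal K$ has weight 0.

We simplify $\mathcal K$ degree by degree. Write its part of degree $n$ as
$f_n/G+\partial_G\chi_n$, where $f_n$ does not depend on $G$ and $\chi_n$ has
weight 1. The canonical transformation generated by $\chi_n$ removes
$\partial_G\chi_n$ and leaves the lower degrees unchanged. It preserves the weight
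of the Hamiltonian, because the Poisson bracket has weight $-1$. In the end the
Hamiltonian is $f/G$, where $f=\sum f_n$ has weight 1. Therefore
\[
f=\xi_1\varphi(\eta_1),
\]
and \emph{$\varphi$ does not depend on the level}.

So we may compute the order of $\varphi$ at $J_1=J_2=h=0$. There $e^\tau=G$. Put
$w=\xi_1/G$ and $\lambda=L/G=\frac14(w^2+\eta_1^2)$, and write $\eta$ for
$\eta_1$. From \eqref{K},
\[
\mathcal K=\frac{w\eta}2+\int_0^{\delta}\frac{dx}{\sqrt{1+2Ax-x^2}},\qquad
\delta=-\frac{w\eta}2-T(\lambda),\qquad
T=\frac{A+B\lambda^2}{\sqrt{1-\lambda^2}}-A .
\]
The equations become the autonomous planar system
\[
G\,\frac{dw}{dG}=\mathcal K_\eta-w,\qquad G\,\frac{d\eta}{dG}=-\mathcal K_w .
\]
By the weights, the normalizing transformation is a formal change of $(w,\eta)$
independent of $G$. It takes this vector field to $(w\varphi'-w,\,-\varphi)$. The
multiplicity of a singular point does not depend on the coordinates. Hence the
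order of $\varphi$ equals the order of $\mathcal K_w$ along the curve
$w=\mathcal K_\eta$.

With $\mu=(1+2A\delta-\delta^2)^{-1/2}=1-A\delta+O(\delta^2)$, we have
\[
2\mathcal K_\eta=(1-\mu)w-\mu T'\eta,\qquad
2\mathcal K_w=(1-\mu)\eta-\mu T'w .
\]
Write $T=b\lambda^n+O(\lambda^{n+2})$. If $\beta\ne0$, then $n=2$ and
$b=\beta/2$. If $\beta=0$, then $A=2(A+B)\ne0$, $n=4$ and $b=A/8$. On the curve
$w=\mathcal K_\eta$, to leading order,
\[
w\simeq-\tfrac12\eta T',\qquad \lambda\simeq\tfrac14\eta^2,\qquad
\delta\simeq\lambda T'-T\simeq(n-1)b\lambda^n .
\]
Therefore
$\mathcal K_w=\frac\eta2\left[(n-1)Ab\lambda^n+\frac12n^2b^2\lambda^{2n-2}
+O(\lambda^{n+1})\right]$, that is,
\[
\mathcal K_w=\frac{\beta(A+B)}{32}\,\eta^5+\cdots\quad(\beta\ne0),\qquad\quad
\mathcal K_w=\frac{3A^2}{4096}\,\eta^9+\cdots\quad(\beta=0).
\]
So $\varphi$ has order $m=5$ or $m=9$. In the case \eqref{e}, the leading term
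is $\frac3{16}a^2\eta^5$.

Near our point at infinity, $\Psi$ is thus the composition of four maps, applied
in this order: a constant map $g_0$ with diagonal linear part, the flow of $f$ for
the time $\log G$, a map with meromorphic coefficients, and \eqref{lin}. Analytic
continuation twice around the point gives an automorphism $\sigma$ of $\LL$ over
$\LL_1$ with $f_\sigma=4\pi i\,f\circ g_0$. Hence $(1,m)\in\Lambda$.

The system \eqref{K} is invariant under $(s,\xi,\eta)\mapsto(-s,\eta,\xi)$, which
interchanges the two points at infinity. The curve is connected, so we also get
$(m,1)\in\Lambda$. The criterion applies, and the theorem is proved for
$\omega=C=1$, in particular for the case~(e).

\section{Settling the other cases}

Assume now that $r\Delta\ne0$. By \eqref{quartic}, $\LL_3$ is generated over
$\LL_1$ by the integrals of $\theta_-,\theta_0,\theta_+$. The quartic part of
$f_\sigma$ is obtained from \eqref{quartic} by replacing each form with the
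constant that $\sigma$ adds to its integral. By the Kolchin--Ostrowski theorem
\cite{KO}, these triples of constants fill a vector space whose dimension is that
of the span of the three forms modulo $d\LL_1$.

If this dimension is at least two, then $\Lambda$ contains two of the points
$(4,0)$, $(2,2)$, $(0,4)$, and the criterion applies. So it suffices to show that
\emph{two of the three forms are linearly independent modulo exact forms}.

For $\omega=0$, we can take $s=p\tau$ and $u=(s^2+r)/p$. For $\omega=1$, we put
$c=\sqrt\Delta/2$, $k=p/\sqrt\Delta$, $\hat h=h/c$, and take
\[
u=c(\cosh2\tau-k),\qquad s=c\sinh2\tau,\qquad z=e^{2\tau}.
\]
In the latter case $k^2\ne1$, the curve is elliptic, and $z\in\KK$ has one double
zero and one double pole. The values of $h,p,r$ can be chosen freely. So a nonzero
polynomial in $\hat h,k$ vanishes only on a set of levels contained in a proper
algebraic subset.

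\medskip\noindent\textit{The case $\omega=0$, or $\omega=1$ and $2C\notin\Z$.}
Here $e^{4C\tau}\notin\KK$. For $\omega=0$ this function is transcendental. For
$\omega=1$ it equals $z^{2C}$, and an elliptic curve has no function of degree
one. So some automorphism of $\LL_1$ over $\KK$ multiplies $\theta_+$ and
$\theta_-$ by different factors. If these forms are dependent modulo exact forms,
then one of them is exact. Let it be $\theta_+$; for $\theta_-$, replace $C$
by $-C$.

The Galois group of $\LL_1$ over $\KK$ is Abelian and acts on $\theta_+$ by a
nontrivial character. So we can choose a primitive of $\theta_+$ in
$e^{2C\tau}\KK$. Its part odd in $G$ is $e^{2C\tau}v/G$ with $v\in\C(u,s)$, and
\[
u(v_\tau+2Cv)-sv=h-\beta u .
\]
A pole of $v$ at a finite $\tau$ could only lie at a zero of $u$, where
$u_\tau=2s\ne0$. But a pole of order $n$ there gives the left-hand side a pole of
order $n$, with the nonzero factor $-(2n+1)s$.

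So $v$ is a polynomial in $\tau$ if $\omega=0$, and a Laurent polynomial in $z$ if
$\omega=1$. A highest term $\tau^n$ with $n\ge1$ leaves an uncancelled term
$\tau^{n+2}$ with the factor $2C$. An extreme term $z^{\pm n}$ with $n\ge1$ leaves
an uncancelled term $z^{\pm(n+1)}$ with the factor $2C\pm(2n-1)\ne0$. Hence $v$ is
constant. As $1,u,s$ are linearly independent, $v=0$ and $h=\beta=0$. Thus
$\theta_+$ and $\theta_-$ are independent whenever $h\ne0$.

\medskip\noindent\textit{The case $\omega=1$, $C=n+\frac12$, $n=0,1,2,\dots$.}
We have $u=\frac c2z(1-2kz^{-1}+z^{-2})$. The generating function of the Legendre
polynomials $\mathrm P_n$ shows that the residue of $\theta_+$ over $z=\infty$ is
a nonzero multiple of
\[
2\hat h\,\mathrm P_n'(k)-\beta\,\mathrm P_n(k),
\]
whereas $\theta_-$ has no residue there. Over $z=0$, the two forms exchange roles.
So they are independent when this polynomial is nonzero. It vanishes identically
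only if $n=0$ and $\beta=0$, which is the case $\nu=\frac12$ of \eqref{list}.

\medskip\noindent\textit{The case $\omega=1$, $C=2,3,\dots$.}
Now the forms are defined over $\KK$. Taking the trace, we see that exactness in
$\LL_1$ and in $\KK$ are equivalent. Modulo exact forms, put
\[
\psi_n=c\cosh(2n\tau)\,G^{-3}d\tau,\qquad \phi_n=\cosh(2n\tau)\,G^{-1}d\tau .
\]
The analogous forms with $\sinh$ are exact, being even Laurent polynomials in $G$
times $dG$. The differential of $\sinh(2n\tau)/G$ gives
$4n\phi_n=\psi_{n+1}-\psi_{n-1}$. The formula for $u$ gives
$2\phi_n=\psi_{n+1}+\psi_{n-1}-2k\psi_n$. Hence
\begin{gather}
(2n-1)\psi_{n+1}=4nk\psi_n-(2n+1)\psi_{n-1},\label{rec}\\
\phi_0=\psi_1-k\psi_0,\qquad \phi_1=k\psi_1-\psi_0,\qquad
\phi_2-\phi_0=\tfrac43(k^2-1)\psi_1 .\nonumber
\end{gather}
The classes $\phi_0,\phi_1$ span the same space as the standard differentials
$dG/s$ and $G^2dG/s$ of the first and second kinds, which are independent. So
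$\psi_0$ and $\psi_1$ are independent.

Integration by parts with $d\tau/q=-d(\coth2\tau)/(2c^2)$ gives
\[
\frac{G\,d\tau}{q}=\frac{\phi_1}{2c},\qquad
\frac{G^3d\tau}{q}=\frac34(\phi_2+\phi_0)-\frac32k\phi_1=\frac{1-k^2}2\,\psi_1 .
\]
Consequently,
\[
\theta_\pm=\hat h\psi_C-\beta\phi_C,\qquad
\theta_0=\hat h\left(C^2k\psi_1-(C^2-1)\psi_0\right)-\beta\phi_0
+C^2A(k^2-1)\psi_1 .
\]

By \eqref{rec}, $\psi_n=X_n(k)\psi_1-Y_n(k)\psi_0$ with polynomials $X_n,Y_n$, and
$\deg Y_n=n-2$ for $n\ge2$. These polynomials are coprime, because
$X_{n+1}Y_n-X_nY_{n+1}$ is a nonzero constant. The determinant of
$\theta_+,\theta_0$ in the basis $\psi_0,\psi_1$ is a polynomial in $\hat h,k$.
Up to sign, its coefficient of $\hat h^2$ is $(C^2-1)X_C-C^2kY_C$. For $C\ge3$
this is not zero, since $Y_C$ does not divide $X_C$.

For $C=2$ we have $\psi_2=4k\psi_1-3\psi_0$, and so
\[
\theta_0-\theta_+=\tfrac83(2A+B)(k^2-1)\,\psi_1 ,
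\]
while the coefficient of $\psi_0$ in $\theta_+$ is $\beta k-3\hat h$. The
determinant vanishes identically only if $B=-2A$, which is the case $\nu=2$
of \eqref{list}.

The only remaining value, $C=1$, was treated in Section~5, where the sole
exception $B=-A$ is the case $\nu=1$ of \eqref{list}. The theorem is proved.

\section{Conclusion}

The failure of the Painlev\'e test found in \cite{Sak} reflects a much stronger
property of the case~(e). Its additional integrals satisfy no algebraic
differential equations beyond the consequences of being integrals. Its general
solution cannot be obtained from linear equations, first-order equations and
Abelian functions. Within the family \eqref{H} there is nothing between this
behavior and polynomial integrability: the obstructions of Sections~5 and~6
disappear exactly in the known cases \eqref{list}.

We have not described the exceptional levels, apart from the real ones of the
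case~(e). Nor have we treated the complex vectorial Hamiltonians with a nonzero
isotropic vector $\boldsymbol b$ or $\boldsymbol a\times\boldsymbol b$, in the
notation of \cite{SW}, which cannot be rotated to the form \eqref{H}. At least one
further integrable case occurs among them \cite{SW}.

\end{document}
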